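\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ULC}[1]{\mathbf{ULC}(#1)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Symmetrisation and the maximum entropy property of the Poisson distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We give a short proof of Johnson's theorem that the Poisson law is the unique
maximiser of entropy among ultra log-concave laws of a given mean. The proof sums
one non-negative expression over all triples of non-negative integers and applies
the Gibbs inequality. It needs no semigroup, no generating functions and no analysis
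of sign changes. The same sum gives an exact formula for the entropy deficit.
\end{abstract}

\section{Maximum entropy and the Gibbs inequality}

Many maximum entropy theorems rest on the Gibbs inequality. This states that if
$X$ has mass function $P$, and $Q$ is a mass function for which the right-hand side
below is finite, then
\begin{equation} \label{eq:gibbs}
H(X) = -\sum_x P(x) \log P(x) \leq -\sum_x P(x) \log Q(x),
\end{equation}
with equality if and only if $P = Q$.

\begin{example}
Let $Q$ be the geometric law on $\Z_+ = \{0,1,2,\ldots\}$ with mean $\lambda > 0$.
Since $\log Q$ is affine, the right-hand side of (\ref{eq:gibbs}) takes the same
value for every $P$ of mean $\lambda$, including $P = Q$. Hence $Q$ has the largest
entropy among these laws.
\end{example}

Now let $Z_\lambda$ be Poisson, with mass function
$\Pi(x) = e^{-\lambda}\lambda^x/x!$. For $\lambda > 0$, the function
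\[ L(x) = -\log \Pi(x) = \lambda - x \log \lambda + \log x! \]
is not affine, so the mean of $X$ no longer determines $\E L(X)$. However, to deduce
$H(X) \leq H(Z_\lambda)$ from (\ref{eq:gibbs}) it is enough to know that
\begin{equation} \label{eq:goal}
\E L(X) \leq \E L(Z_\lambda) = H(Z_\lambda).
\end{equation}
Johnson \cite{johnson}, who credits this reduction to Tops{\o}e, proved
(\ref{eq:goal}) for ultra log-concave $X$ of mean $\lambda$. He thereby extended a
theorem of Harremo\"{e}s \cite{harremoes} on sums of independent Bernoulli variables.
In this paper we keep the reduction, and obtain (\ref{eq:goal}) by computing a single
expectation.

\section{Ultra log-concavity and main theorem}

\begin{definition}
For $\lambda \geq 0$, the class $\ULC{\lambda}$ consists of the random variables on
$\Z_+$ with mean $\lambda$ whose mass function $P$ has an interval of integers
(finite or infinite) as its support, and satisfies
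\begin{equation} \label{eq:ulc}
x P(x)^2 \geq (x+1) P(x+1) P(x-1) \quad \mbox{for all $x \geq 1$.}
\end{equation}
\end{definition}

The condition on the support is the usual convention, and is implicit in the
description of the class by a decreasing score function in
\cite{johnson}.\footnote{It cannot be dropped. Three times a geometric variable of
mean $\lambda/3$ satisfies (\ref{eq:ulc}) and has entropy at least
$\log(1+\lambda/3)$, while $H(Z_\lambda) = \frac12 \log \lambda + O(1)$ as
$\lambda \to \infty$.} We prove the following result, which is Theorem 2.5 of that
paper.

\begin{theorem}[Johnson] \label{thm:main}
Let $\lambda \geq 0$ and $X \in \ULC{\lambda}$. Then $H(X) \leq H(Z_\lambda)$, and
equality holds exactly when $X \sim Z_\lambda$.
\end{theorem}

Johnson joins $X$ to $Z_\lambda$ by a semigroup, shows that the semigroup preserves
ultra log-concavity, and differentiates along it. Daly \cite{daly} extends this method
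to a larger class. Chen and Wang \cite[Theorem 5.3]{chen} have recently derived a
multivariate version from a comparison of moment generating functions.

The simplest earlier proof known to us is that of Yu \cite{yu09,yu10}, which uses a
crossing argument going back to Karlin and Novikoff \cite{karlin} and Whitt
\cite{whitt}. Marsiglietti and Melbourne \cite[Section 2]{mm} give a compact version.
It reaches (\ref{eq:goal}) in three stages. First, $P - \Pi$ changes sign at most
twice. Second, if $P \neq \Pi$, the cases of no sign change and one sign change are
excluded. Third, the remaining sign pattern is turned into an inequality for convex
functions, by summing by parts or by subtracting the chord through the two crossing
points.

That proof is already short, and it applies whenever $\{P > \Pi\}$ is an interval.
The simplification here is that the sign of $P - \Pi$ is never examined, so there
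are no crossing points to find, no sign patterns to exclude and no chord to choose.
We write down one explicit expression which is non-negative by convexity
(Section \ref{sec:props}), and whose sum is $6 \Var X$ times the difference of the two
sides of (\ref{eq:goal}) (Section \ref{sec:maxent}).

Symmetrisation over three variables is a classical device. It is the $3 \times 3$ case
of Andr\'{e}ief's identity \cite{andreief}, whose $2 \times 2$ case gives Chebyshev's
rearrangement lemma. The closest work is that of Bonnefont, Hillion and Saumard
\cite[Theorem 1.2(1) and Section 2]{bhs}, who use it to show that
\begin{equation} \label{eq:bhs}
\Var(X) \Cov(f(X),g(X)) \geq \Cov(f(X),X) \Cov(g(X),X)
\end{equation}
for convex $f$ and $g$. For uniform $X$, this goes back to Atkinson \cite{atkinson} and
Lupa\c{s} \cite{lupas}. Theorem 1.2(2) of \cite{bhs} is a related inequality for
log-concave $f$, proved by passing to a primitive of $f$, which also leads to
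(\ref{eq:goal}).

Our contribution is to use the reciprocal ratio $\Pi/P$, which is itself convex.
When $P$ has full support, (\ref{eq:goal}) is formally the case $f = \Pi/P$, $g = L$ of
(\ref{eq:bhs}), and clearing denominators lets one calculation cover every support.
None of the results just discussed is assumed below. All logarithms are natural.

\section{Convexity properties of $\ULC{\lambda}$} \label{sec:props}

Fix $\lambda > 0$ and $X \in \ULC{\lambda}$ with mass function $P$.

\begin{definition}
For $i,j,k \in \Z_+$ and a function $f$, write
\begin{align*}
[f](i,j,k) &= (k-j) f(i) + (i-k) f(j) + (j-i) f(k), \\
W(i,j,k) &= (k-j) \Pi(i) P(j) P(k) + (i-k) P(i) \Pi(j) P(k) \\
 & \qquad + (j-i) P(i) P(j) \Pi(k).
\end{align*}
\end{definition}

For $i<j<k$, the inequality $[f](i,j,k) \geq 0$ says that the average increment of $f$
from $i$ to $j$ is at most that from $j$ to $k$. It therefore holds if $f$ is convex
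on $\{i,\ldots,k\}$.

\begin{lemma} \label{lem:pos}
For all $i,j,k \in \Z_+$, we have $W(i,j,k) \, [L](i,j,k) \geq 0$.
\end{lemma}

\begin{proof}
Both factors change sign when two arguments are exchanged, and so vanish when two
coincide. We may thus assume that $i<j<k$. Then $[L] \geq 0$, because the increments
$\log((x+1)/\lambda)$ of $L$ increase.

Only the middle term of $W$ can be negative, and only if $P(i)P(k) > 0$. In that case
$P > 0$ on $\{i,\ldots,k\}$, where (\ref{eq:ulc}) says that $\log(\Pi/P)$ is convex.
Its exponential $\Pi/P$ is then convex too, and so
$W = P(i)P(j)P(k) \, [\Pi/P] \geq 0$.
\end{proof}

\section{Maximum entropy result by symmetrisation} \label{sec:maxent}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ is constant, then either $\lambda = 0$ and $X \sim Z_0$, or
$H(X) = 0 < H(Z_\lambda)$. So assume that $\sigma^2 = \Var X > 0$, which forces
$\lambda > 0$. By (\ref{eq:ulc}), the ratio $(x+1)P(x+1)/P(x)$ is non-increasing on
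the support, so $P(x) = O(c^x/x!)$ for some $c$. Since $L(x) = O(x^2)$, all the sums
below converge absolutely.

Take $Y \sim X$ and $Z \sim Z_\lambda$ with $X,Y,Z$ independent, and sum
Lemma \ref{lem:pos} over all triples. A cyclic shift of $(i,j,k)$ fixes $[L]$ and
permutes the three terms of $W$ cyclically, so these terms contribute equally. Hence
\begin{align}
0 \leq \frac13 \sum_{i,j,k} W \, [L]
&= \E \Big[ (Y-X) \big\{ (Y-X) L(Z) + (Z-Y) L(X) + (X-Z) L(Y) \big\} \Big]
\nonumber \\
&= 2\sigma^2 \, \E L(Z) + 2 \, \E \big[ (Y-X)(Z-Y) L(X) \big] \nonumber \\
&= 2\sigma^2 \big( \E L(Z) - \E L(X) \big). \label{eq:id}
\end{align}
The second line uses $\E (Y-X)^2 = 2\sigma^2$ and the symmetry between $X$ and $Y$.
The third follows by conditioning on $X = x$, since
$\E[(Y-x)(Z-Y)] = \E[(Y-x)(\lambda - Y)] = -\sigma^2$ for every $x$.

Combining (\ref{eq:gibbs}) and (\ref{eq:id}) gives
\[ H(X) \leq \E L(X) \leq \E L(Z) = H(Z_\lambda). \]
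The first inequality is strict unless $P = \Pi$, in which case both are equalities.
\end{proof}

\section{An exact formula for the entropy deficit}

Since (\ref{eq:id}) evaluates the sum exactly, it also shows by how much $H(X)$ falls
below $H(Z_\lambda)$. Write $D(X \| Z_\lambda) = \E L(X) - H(X)$ for the relative
entropy.

\begin{theorem} \label{thm:deficit}
If $X \in \ULC{\lambda}$ is not constant, then
\[ H(Z_\lambda) - H(X) = D(X \| Z_\lambda) + \frac{1}{\Var X} \sum_{i<j<k} W(i,j,k)
\log \frac{(i!)^{k-j} \, (k!)^{j-i}}{(j!)^{k-i}}, \]
and every term on the right is non-negative.
\end{theorem}

\begin{proof}
The bracket $[f]$ vanishes for affine $f$, so the logarithm equals $[L](i,j,k)$. Each
triple $i<j<k$ appears in (\ref{eq:id}) in six orders, so the sum equals
$(\Var X)(H(Z_\lambda) - \E L(X))$. The signs follow from (\ref{eq:gibbs}) and
Lemma \ref{lem:pos}.
\end{proof}

\begin{example}
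Let $X$ be Bernoulli with mean $\lambda \in (0,1)$. Only the triples $(0,1,k)$
contribute, and $W(0,1,k) = \lambda(1-\lambda)\Pi(k)$. The deficit is therefore
$D(X \| Z_\lambda) + \E \log Z_\lambda!$, as can be checked directly from
$\log X! = 0$.
\end{example}

\begin{remark}
In the language of determinants, $W$ and $[L]$ are the $3 \times 3$ minors of the
matrices whose $x$th columns are $(P(x), xP(x), \Pi(x))^T$ and $(1,x,L(x))^T$.
Equation (\ref{eq:id}) is then the Andr\'{e}ief, or Cauchy--Binet, expansion
\[ \sum_{i<j<k} W \, [L] = \det \begin{pmatrix}
1 & \lambda & \E L(X) \\
\lambda & \E X^2 & \E [X L(X)] \\
1 & \lambda & \E L(Z_\lambda)
\end{pmatrix}. \]
Because the means agree, the first and last rows differ only in their final entries,
which explains why the sum factorises.
\end{remark}

\end{document}
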